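# Bottleneck stability and an isometry theorem for type A persistence diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Patel attached two diagrams to a persistence module. The type A diagram records the isomorphism classes of images. The type B diagram records them only modulo short exact sequences. Bottleneck stability is known for type B, while for type A Patel proved only a one-sided statement for small perturbations. We prove bottleneck stability for type A diagrams, with constant 1 and for all perturbations, in every abelian category and more generally in every additive category with a proper factorization system. We also prove an exact converse. We then determine what is stable with integer coefficients, and give a stability theorem for finite groups and other finite algebras.

## 1. Introduction

### 1.1 Definitions

Except in §7, $\mathcal C$ is an essentially small additive category with a *proper factorization system*. This consists of a class of epimorphisms ($\twoheadrightarrow$) and a class of monomorphisms ($\rightarrowtail$), each containing the isomorphisms and closed under composition, such that:

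- every morphism $f$ factors as $\cdot\twoheadrightarrow \operatorname{im} f\rightarrowtail\cdot$;
- if $mu=ve$, with $e$ in the first class and $m$ in the second, then there is $h$ with $he=u$ and $mh=v$.

We use the standard facts that images are unique up to isomorphism, that both classes are closed under direct sums, and that $0\rightarrowtail X\twoheadrightarrow 0$ for every $X$. Every abelian category is an example. So is every full additive subcategory of an abelian category that is closed under images.

Let $\mathcal A(\mathcal C)$ be the abelian group generated by isomorphism classes, with relations $[X\oplus Y]=[X]+[Y]$. For abelian $\mathcal C$, let $\mathcal B(\mathcal C)$ be its quotient by the relations coming from all short exact sequences.

A *module* is a functor $F:(\mathbb R,\le)\to\mathcal C$ that is $S$-constructible for some finite $S\subset\mathbb R$. This means that $F(s\le t)$ is invertible whenever $(s,t]\cap S=\emptyset$. An *$\varepsilon$-interleaving* consists of natural maps $\varphi_t:F(t)\to G(t+\varepsilon)$ and $\psi_t:G(t)\to F(t+\varepsilon)$ whose two composites are the structure maps for the shift $2\varepsilon$. The infimum of such $\varepsilon$ is $d_I(F,G)$.

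Let $\mathsf{Dgm}=\{(b,d):-\infty\le b<d\le\infty\}$. We call its elements intervals, and call an interval *bounded* if both endpoints are real. The *type A diagram* of $F$ is the unique finitely supported map $F_{\mathcal A}:\mathsf{Dgm}\to\mathcal A(\mathcal C)$ with

$$[\operatorname{im}F(s\le t)]=\sum_{b\le s,\ d>t}F_{\mathcal A}(b,d)\qquad\text{for all real } s\le t.\tag{1}$$

It is obtained by Möbius inversion. Its image in $\mathcal B(\mathcal C)$ is the *type B diagram* $F_{\mathcal B}$. Patel [P] also assumes $F(t)=0$ for $t\ll0$. In that case these are his diagrams.

Let $P$ be a submonoid of an abelian group, and let $Y,Z$ be diagrams with values in that group. A *$P$-valued $\varepsilon$-matching* consists of finitely supported maps $\gamma:\mathsf{Dgm}^2\to P$ and $\alpha,\beta:\mathsf{Dgm}\to P$ with

$$Y(I)=\alpha(I)+\sum_J\gamma(I,J),\qquad Z(J)=\beta(J)+\sum_I\gamma(I,J).$$

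We require that $\gamma(I,J)=0$ unless $\|I-J\|_\infty\le\varepsilon$, where equal infinite endpoints are at distance $0$. We also require that $\alpha$ and $\beta$ vanish on intervals of length greater than $2\varepsilon$. The infimum of such $\varepsilon$ is $d_B(Y,Z)$. For $P=\mathbb N$ this is the classical bottleneck distance [CEH].

### 1.2 Previous results

Patel proved two stability theorems.

- **Type A** [P, Theorem 8.1]. If $F$ is $S$-constructible and $\varepsilon=d_I(F,G)$ is less than a quarter of the smallest gap in $S$, then there is an erosion inequality in one direction, from $F_{\mathcal A}$ to $G_{\mathcal A}$. Patel singles out the smallness hypothesis and the one-sidedness as unsatisfying.
- **Type B** [P, Theorem 8.2]. The erosion distance between $F_{\mathcal B}$ and $G_{\mathcal B}$ is at most $d_I(F,G)$.

McCleary and Patel [MP] improved the second theorem to $d_B(F_{\mathcal B},G_{\mathcal B})\le d_I(F,G)$. Type B diagrams, however, do not distinguish $\mathbb Z/4$ from $(\mathbb Z/2)^2$, or a Jordan block from its diagonal.

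Frosini [F] and Puuska [Pu] retain the isomorphism types of images and prove erosion stability for the subquotient preorder. This gives no matching. Bergomi and Vertechi [BV] prove bottleneck stability for integer-valued rank functions, and an isometry theorem for semisimple categories. In 2026, Bavuma, Mijangos and Russo [BMR] obtained an erosion bound for groupoid-valued modules by linearizing and passing to type B. I know of no earlier bottleneck stability theorem for type A diagrams over non-semisimple abelian categories.

### 1.3 New results

A *monad* is a sequence $X=(A\rightarrowtail B\twoheadrightarrow C)$ with zero composite. It need not be exact. Put

$$\chi(X)=[B]-[A]-[C],\qquad P(\mathcal C)=\{\chi(X):X\text{ a monad}\}\subseteq\mathcal A(\mathcal C).$$

This is a submonoid. Matchings of $\mathcal A(\mathcal C)$-valued diagrams will always be $P(\mathcal C)$-valued.

**Theorem 1 (stability).**

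(a) $P(\mathcal C)$ is exactly the set of values taken by type A diagrams.

(b) If $F$ and $G$ are $\varepsilon$-interleaved, then $F_{\mathcal A}$ and $G_{\mathcal A}$ have an $\varepsilon$-matching. Hence
$$d_B(F_{\mathcal A},G_{\mathcal A})\le d_I(F,G).$$
If $F$ is $S$-constructible and $G$ is $T$-constructible, the matching can be chosen to use only finite endpoints in $S$ on the side of $F$, and in $T$ on the side of $G$.

By (a), the monoid of allowed masses is the smallest possible. With a smaller one, some diagram could not be matched with itself.

**Theorem 2 (isometry).** Let $Y,Z$ be $\mathcal A(\mathcal C)$-valued diagrams supported on finitely many bounded intervals. They have an $\varepsilon$-matching if and only if there are $\varepsilon$-interleaved modules $F,G$ whose type A diagrams restrict to $Y,Z$ on bounded intervals.

So $d_B(Y,Z)$ is the infimum of $d_I(F,G)$ over all such realizations. No better lower bound for $d_I$ can be computed from the bounded parts of type A diagrams.

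**Theorem 3 (no information is lost).**

(a) Let $\mathcal C$ be abelian and linear over a commutative ring, with all objects and all Hom-modules of finite length. Then $P(\mathcal C)\cap-P(\mathcal C)=\{0\}$, and $d_B(Y,Z)=0$ implies $Y=Z$.

(b) Let $\mathcal C$ be the category of finite length modules over a principal ideal domain $R$ that is not a field. For a prime $p$ and $k\ge0$, let $\ell_{p,k}(M)$ be the length of the $p$-primary part of $p^kM$. Then $P(\mathcal C)$ is a free commutative monoid with coordinates $\ell_{p,k}$. Consequently $d_B$ is an extended metric, and
$$d_B(F_{\mathcal A},G_{\mathcal A})=\max_{p,k}\ d_B(\ell_{p,k}\circ F_{\mathcal A},\ \ell_{p,k}\circ G_{\mathcal A}),$$
a maximum of classical bottleneck distances.

Part (a) covers finite-dimensional modules over any algebra over a field, including algebras of wild type. Part (b) covers Patel's examples of finite abelian groups and endomorphisms. There, type B sees only the coordinates with $k=0$.

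Section 5 gives modules with equal type B diagrams and Frosini–Puuska distance at most 1, for which our bound is sharp and arbitrarily large. Theorem 7 treats finitely generated abelian groups, and Theorem 8 treats finite algebras. I do not claim that $d_B$ satisfies the triangle inequality for every $\mathcal C$, and no proof below uses it.

The main idea is that the type A diagram over $\mathcal C$ can be read off from a type B diagram over a larger abelian category.

## 2. The category of monads

Let $\mathsf K$ be the homotopy category of bounded cochain complexes in $\mathcal C$. We view monads as complexes in degrees $-1,0,1$. Let $\mathcal H\subset\mathsf K$ be the full subcategory of objects isomorphic to monads.

For abelian $\mathcal C$, the t-structure used below is stated by Backelin and Jaramillo [BJ, §2.3]. We give a proof in our generality. We use one standard theorem [BBD, §1.3]: the heart of a t-structure is abelian, and its short exact sequences are those that extend to distinguished triangles.

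**Proposition 4.**

(a) $\mathcal H$ is abelian.

(b) The functor $\iota:\mathcal C\to\mathcal H$, $M\mapsto(0\to M\to0)$, satisfies $\operatorname{im}\iota(f)\cong\iota(\operatorname{im}f)$.

(c) The class $\chi(X)=\sum_i(-1)^i[X^i]\in\mathcal A(\mathcal C)$ is invariant under isomorphisms of $\mathcal H$ and additive on its short exact sequences. Its set of values on $\mathcal H$ is $P(\mathcal C)$.

*Proof.* (a) Define two full subcategories, closed under isomorphism in $\mathsf K$:

- $\mathsf K^{\le0}$ is given by the complexes with $X^i=0$ for $i>1$ and $d^0:X^0\twoheadrightarrow X^1$;
- $\mathsf K^{\ge0}$ is given by the complexes with $X^i=0$ for $i<-1$ and $d^{-1}:X^{-1}\rightarrowtail X^0$.

Put $\mathsf K^{\ge1}=\mathsf K^{\ge0}[-1]$. Since $0\rightarrowtail M\twoheadrightarrow0$ for all $M$, we have $\mathsf K^{\le0}[1]\subseteq\mathsf K^{\le0}$ and $\mathsf K^{\ge1}\subseteq\mathsf K^{\ge0}$.

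*Orthogonality.* Let $f:X\to Y$ be a chain map, with $X\in\mathsf K^{\le0}$ and $Y\in\mathsf K^{\ge1}$ in the forms above. Its only possibly nonzero components are $f^0$ and $f^1$. They satisfy $d_Y^0f^0=f^1d_X^0$, where $d_X^0$ is in the class $\twoheadrightarrow$ and $d_Y^0$ is in the class $\rightarrowtail$. So there is $h:X^1\to Y^0$ with $hd_X^0=f^0$ and $d_Y^0h=f^1$. This is a null-homotopy of $f$.

*Truncation.* Given a complex $Z$, factor $d^0$ as $me$, with $e:Z^0\twoheadrightarrow I$ and $m:I\rightarrowtail Z^1$. Then $ed^{-1}=0$ because $m$ is monic, and $d^1m=0$ because $e$ is epic. We obtain complexes

$$Z'=(\cdots\to Z^{-1}\to Z^0\xrightarrow{e}I)\in\mathsf K^{\le0},\qquad Z''=(I\xrightarrow{m}Z^1\to Z^2\to\cdots)\in\mathsf K^{\ge1}.$$

Let $\tilde Z$ be $Z'\oplus Z''$ with the extra differential $-\mathrm{id}_I:Z''^0\to Z'^1$. The sequence $Z'\to\tilde Z\to Z''$ is degreewise split, so it gives a distinguished triangle.

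In matrix notation, the middle differential of $\tilde Z$ is
$$Z^0\oplus I\to I\oplus Z^1,\qquad (z,i)\mapsto(ez-i,\ mi).$$
Change coordinates by $(z,i)\mapsto(z,ez-i)$ in degree $0$ and by $(j,w)\mapsto(j,w+mj)$ in degree $1$. This identifies $\tilde Z$ with $Z\oplus(I\xrightarrow{\mathrm{id}}I)$. Hence $\tilde Z\cong Z$ in $\mathsf K$.

We have therefore defined a t-structure, with $\tau^{\le0}Z=Z'$ and $\tau^{\ge1}Z=Z''$. Every monad lies in its heart. Conversely, an object $Z$ of the heart is isomorphic to
$$\tau^{\ge0}\tau^{\le0}Z=(\operatorname{im}d^{-1}\rightarrowtail Z^0\twoheadrightarrow\operatorname{im}d^0),$$
which is a monad. So the heart is $\mathcal H$.

(b) For $m:A\rightarrowtail B$, the cone of $\iota(m)$ is the monad $(A\rightarrowtail B\to0)$. So $\iota(m)$ is the first map of a short exact sequence in $\mathcal H$. For $e:B\twoheadrightarrow C$, the cone of $\iota(e)$ shifted by $[-1]$ is the monad $(0\to B\twoheadrightarrow C)$. So $\iota(e)$ is an epimorphism in $\mathcal H$. Thus $\iota$ takes image factorizations to epi–mono factorizations.

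(c) For a chain map $f:X\to Y$ we have $\chi(\operatorname{cone}f)=\chi(Y)-\chi(X)$.

Suppose $X$ is contractible, with $dh+hd=1$. Then $(d+h)^2=1+h^2$ is invertible, because $h$ is nilpotent. So $d+h$ is an isomorphism from the even part of $X$ to the odd part, and $\chi(X)=0$.

The cone of a homotopy equivalence is contractible. Hence $\chi$ is invariant under isomorphism in $\mathsf K$ and additive on distinguished triangles. Its values on $\mathcal H$ are its values on monads. ∎

In general $\iota$ is not exact. A non-split short exact sequence of $\mathcal C$ becomes a nonzero object of $\mathcal H$. This is how the information discarded by type B is kept.

## 3. Matchings from filtrations

In this section $\mathcal H$ is any abelian category, and $\chi$ is any function from its objects to an abelian group that is additive on short exact sequences. Let $P$ be the monoid of values of $\chi$. For a module $M$ in $\mathcal H$, define $M_\chi$ by (1), with $\chi(\operatorname{im}M(s\le t))$ on the left.

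**Proposition 5.** The diagram $M_\chi$ is $P$-valued. If $F,G$ are $\varepsilon$-interleaved modules in $\mathcal H$, then $F_\chi,G_\chi$ have a $P$-valued $\varepsilon$-matching, with endpoints restricted as in Theorem 1(b).

This is a form of the theorem of [MP]. We need every mass of the matching to come from an object, so we give a direct proof. It uses the epi–mono strategy of Bauer and Lesnick [BL], with the Zassenhaus lemma in place of sorting.

A *filtration* of an object $X$ is an increasing, right-continuous family $(A_s)_{s\in\mathbb R}$ of subobjects, with finitely many jumps, running from $0$ to $X$. Write $A_{s-}$ for its value just below $s$, and put $\operatorname{gr}_sA=A_s/A_{s-}$. Then $\chi(X)=\sum_s\chi(\operatorname{gr}_sA)$.

**Lemma 6 (Zassenhaus).** For two filtrations $A,B$ of $X$, put
$$Z(s,t)=\frac{A_s\cap B_t}{(A_{s-}\cap B_t)+(A_s\cap B_{t-})}.$$
Then $\operatorname{gr}_sA$ has a filtration with graded pieces $(Z(s,t))_t$, and $\operatorname{gr}_tB$ has a filtration with graded pieces $(Z(s,t))_s$. If $A_s\subseteq B_s\subseteq A_{s+\delta}$ for all $s$, then $Z(s,t)=0$ unless $t\le s\le t+\delta$.

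*Proof.* Filter $\operatorname{gr}_sA$ by the images of the $A_s\cap B_t$. The $t$-th term is $(A_s\cap B_t)/(A_{s-}\cap B_t)$, so the $t$-th graded piece is $Z(s,t)$. The statement for $B$ is symmetric.

Now assume the inclusions. If $s<t$, then $A_s\subseteq B_{t-}$. If $s>t+\delta$, then $B_t\subseteq A_{s-}$. In both cases $Z(s,t)=0$. ∎

*Proof of Proposition 5.*

**Step 0: reduction to bounded intervals.** Choose $L$ so large that the points of $S\cup T\cup\{0\}$ lie in $(-L+2\varepsilon,\,L-2\varepsilon)$. Replace both modules by zero outside $[-L,L)$.

They remain $\varepsilon$-interleaved. Indeed, a composite of structure maps and interleaving maps from time $s$ to time $t$ is unchanged if $s,t\in[-L,L)$, and has zero source or target otherwise.

By (1), the diagrams change only by relabelling $\pm\infty$ as $\pm L$. In a matching with the stated restriction on endpoints, an endpoint $\pm L$ can be paired only with itself, and intervals with such an endpoint are longer than $2\varepsilon$. So the relabelling can be undone. We may therefore assume that all modules vanish outside a bounded set.

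**Step 1: the object at a point of the diagram.** Write $M(t-)$ for the value of $M$ just below $t$. For $s<d$, put
$$K_M(d)=\ker\big(M(d-)\to M(d)\big),\qquad I_M(s,d)=\operatorname{im}\big(M(s)\to M(d-)\big).$$
Following [P, Proposition 7.1], define for $b<d$
$$D_M(b,d)=\frac{K_M(d)\cap I_M(b,d)}{K_M(d)\cap I_M(b-,d)}.\tag{2}$$
The exact sequence $0\to K_M(d)\cap I_M(s,d)\to I_M(s,d)\to\operatorname{im}M(s\le d)\to0$ and (1) give
$$\chi\big(K_M(d)\cap I_M(s,d)\big)=\sum_{b\le s}M_\chi(b,d).$$
Hence $M_\chi(b,d)=\chi(D_M(b,d))\in P$. If $M$ is $S$-constructible, then $D_M(b,d)=0$ unless $b,d\in S$.

We also need a dual description. Fix $b$, and for $t\ge b$ put
$$U_M=\operatorname{im}\big(M(b-)\to M(b)\big),\qquad V_M(t)=\ker M(b\le t),\qquad N_M(t)=\frac{V_M(t)+U_M}{U_M}.$$
The preimage in $M(b)$ of the numerator of (2) is $V_M(d)$. The preimage of the denominator is $V_M(d)\cap(U_M+V_M(d-))$. Both subobjects lie in the image of $M(b)$, so the isomorphism theorems give
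$$D_M(b,d)\cong N_M(d)/N_M(d-).\tag{3}$$

Now put $\delta=2\varepsilon$ and $G'(t)=G(t+\varepsilon)$. Factor $\varphi:F\to G'$ as an epimorphism $p:F\to H$ followed by an inclusion $H\subseteq G'$. The module $H$ is constructible.

**Step 2: comparing $H$ with $G'$.** Fix $d$. Filter $K=K_{G'}(d)$ by
$$A_s=K\cap I_H(s,d),\qquad B_s=K\cap I_{G'}(s,d)\qquad(s<d),$$
and set $A_s=B_s=K$ for $s\ge d$. Since $K\cap H(d-)=K_H(d)$, formula (2) gives
$$\operatorname{gr}_bA=D_H(b,d),\qquad \operatorname{gr}_{b'}B=D_{G'}(b',d)\qquad(b,b'<d).$$
The only other graded piece that can be nonzero is $\operatorname{gr}_dA$.

Clearly $A_s\subseteq B_s$. Also $B_s\subseteq A_{s+\delta}$. This is trivial if $s+\delta\ge d$. Otherwise it holds because $G'(s\le s+\delta)=\varphi_{s+\delta}\psi_{s+\varepsilon}$ has image in $H(s+\delta)$.

Lemma 6 now gives objects $Z_d(b,b')$, which vanish unless $b'\le b\le b'+\delta$. For $b<d$, the object $D_H(b,d)$ has a filtration with pieces $(Z_d(b,b'))_{b'}$. For $b'<d$,
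$$\chi D_{G'}(b',d)=\chi Z_d(d,b')+\sum_{b<d}\chi Z_d(b,b').\tag{4}$$

**Step 3: comparing $F$ with $H$.** Fix $b$. Since $p$ is epic, $p_b(U_F)=U_H$, and $p_b$ induces an epimorphism $\pi:F(b)/U_F\to H(b)/U_H$. Filter $F(b)/U_F$ by
$$A_t=N_F(t),\qquad B_t=\pi^{-1}N_H(t)\qquad(t\ge b),$$
and set $A_t=B_t=0$ for $t<b$. By (3),
$$\operatorname{gr}_{d'}A\cong D_F(b,d'),\qquad\operatorname{gr}_dB\cong D_H(b,d)\qquad(d,d'>b).$$
The only other graded piece that can be nonzero is $\operatorname{gr}_bB$.

Clearly $A_t\subseteq B_t$. For $t\ge b$, the preimage of $B_t$ in $F(b)$ is
$$p_b^{-1}(V_H(t)+U_H)=p_b^{-1}(V_H(t))+U_F.$$
Since $\psi_{t+\varepsilon}\varphi_t=F(t\le t+\delta)$, we have
$$p_b^{-1}(V_H(t))=\ker\big(\varphi_t\circ F(b\le t)\big)\subseteq V_F(t+\delta).$$
Thus $B_t\subseteq A_{t+\delta}$.

Lemma 6 gives objects $W_b(d',d)$, which vanish unless $d\le d'\le d+\delta$. For $d>b$, the object $D_H(b,d)$ has a filtration with pieces $(W_b(d',d))_{d'}$. For $d'>b$,
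$$\chi D_F(b,d')=\chi W_b(d',b)+\sum_{d>b}\chi W_b(d',d).\tag{5}$$

**Step 4: gluing.** Each $D_H(b,d)$ now has two filtrations. Lemma 6 gives objects $X_{b,d}(b',d')$ with
$$\sum_{d'}\chi X_{b,d}(b',d')=\chi Z_d(b,b'),\qquad\sum_{b'}\chi X_{b,d}(b',d')=\chi W_b(d',d).\tag{6}$$
For $b'\le b<d\le d'$, define
$$\gamma\big((b,d'),\,(b'+\varepsilon,d+\varepsilon)\big)=\chi X_{b,d}(b',d'),$$
and let $\gamma$ vanish elsewhere. Put
$$\alpha(b,d')=\chi W_b(d',b),\qquad\beta(b'+\varepsilon,d+\varepsilon)=\chi Z_d(d,b').$$

Since $D_{G'}(b',d)=D_G(b'+\varepsilon,d+\varepsilon)$, equations (4)–(6) are the required marginal identities.

A nonzero $X_{b,d}(b',d')$ forces $0\le b-b'\le2\varepsilon$ and $0\le d'-d\le2\varepsilon$. So matched intervals are within $\varepsilon$ of each other. The vanishing statements in Steps 2 and 3 also show that $\alpha$ and $\beta$ vanish on intervals longer than $2\varepsilon$.

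Finally, every object used at an interval $I$ on the side of $F$ is a subquotient of $D_F(I)$, and likewise for $G$. This gives finite support and the restriction on endpoints. ∎

## 4. Proofs of Theorems 1 and 2

Let $X=(A\rightarrowtail B\twoheadrightarrow C)$ be a monad and let $b\le d$ be real. Define a module $X[b,d]$ to be $A$ on $(-\infty,b)$, $B$ on $[b,d)$ and $C$ on $[d,\infty)$, with the maps of $X$.

The image of its structure map for $s\le t$ is:

| | $t<d$ | $t\ge d$ |
|---|---|---|
| $s<b$ | $A$ | $0$ |
| $s\ge b$ | $B$ | $C$ |

So its type A diagram is
$$(-\infty,d)\mapsto[A],\qquad(b,\infty)\mapsto[C],\qquad(b,d)\mapsto\chi(X),\tag{7}$$
where the last point is absent if $b=d$.

*Proof of Theorem 1.* Proposition 4 gives $\chi(\operatorname{im}\iota F(s\le t))=[\operatorname{im}F(s\le t)]$. Therefore
$$F_{\mathcal A}=(\iota F)_\chi.$$
The functor $\iota$ preserves constructibility and interleavings. Proposition 5 now gives (b), and shows that all values of $F_{\mathcal A}$ lie in $P(\mathcal C)$. By (7), every element of $P(\mathcal C)$ occurs as a value. ∎

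*Proof of Theorem 2.* A bounded interval is at infinite distance from an unbounded one, so every matching restricts to the bounded intervals. The "if" direction therefore follows from Theorem 1.

For the converse, regard a monad $X$ as a functor on the poset $\{-1<0<1\}$. Then $X[b,d]=X\circ\theta_{b,d}$ for a monotone map $\theta_{b,d}$ from $\mathbb R$ to this poset. If $|b-b'|\le\varepsilon$ and $|d-d'|\le\varepsilon$, then $\theta_{b,d}(t)\le\theta_{b',d'}(t+\varepsilon)$ for all $t$, and symmetrically. Applying $X$ to these inequalities gives an $\varepsilon$-interleaving of $X[b,d]$ and $X[b',d']$.

Now take an $\varepsilon$-matching of $Y$ and $Z$, restricted to bounded intervals. Write each nonzero mass as $\chi(X)$ for a monad $X$, and form a pair of modules:

- for $\gamma((b,d),(b',d'))$, take $(X[b,d],\,X[b',d'])$;
- for $\alpha(b,d)$, take $(X[b,d],\,X[c,c])$, where $c=(b+d)/2$;
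- for $\beta(b,d)$, take $(X[c,c],\,X[b,d])$, where $c=(b+d)/2$.

Each pair is $\varepsilon$-interleaved. Let $(F,G)$ be the direct sum of these pairs. Diagrams are additive under direct sums, so (7) shows that the bounded parts of $F_{\mathcal A}$ and $G_{\mathcal A}$ are $Y$ and $Z$. ∎

To meet Patel's convention, one can set these modules to zero before an arbitrarily early time $-L$. This only moves the points $(-\infty,d)$ to $(-L,d)$.

**Recovering the earlier theorems.** For abelian $\mathcal C$, the map $\mathcal A(\mathcal C)\to\mathcal B(\mathcal C)$ sends $\chi(X)$ to the class of the middle cohomology of $X$. So Theorem 1 implies the theorem of [MP].

Summing the matching over a quadrant gives, for every $\varepsilon$-interleaving and all $s\le t$,
$$[\operatorname{im}G(s\le t)]-[\operatorname{im}F(s-\varepsilon\le t+\varepsilon)]\in P(\mathcal C),$$
and the same with $F$ and $G$ exchanged. This is two-sided erosion stability for type A, and it projects to [P, Theorem 8.2].

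Suppose next that $4\varepsilon$ is smaller than every gap of $S$. Let $s<s'$, with $s\in S$ and $s'\in S\cup\{\infty\}$. By the restriction on endpoints, the mass of $F_{\mathcal A}$ in $\{b\le s,\ d\ge s'\}$ is matched exactly with the mass of $G_{\mathcal A}$ in $\{b\le s+\varepsilon,\ d\ge s'-\varepsilon\}$. The equality of these two sums gives [P, Theorem 8.1] for our categories.

**Why the order must change.** Patel orders $\mathcal A(\mathcal C)$ by direct summands. With that order, two-sided stability is false. Let $F$ be $\mathbb Z/4$ on $[0,\infty)$. Let $G\subset F$ be $\mathbb Z/2$ on $[0,\eta)$ and $\mathbb Z/4$ afterwards. Then $d_I(F,G)\le\eta$ and $G_{\mathcal A}(0,\infty)=[\mathbb Z/2]$. But no image of $F$ has a summand $\mathbb Z/2$, so no erosion of $G_{\mathcal A}$ is dominated by $F_{\mathcal A}$.

## 5. Proof of Theorem 3, and an example

*Proof of Theorem 3.* (a) Suppose $\chi(X)+\chi(X')=0$, and write $X\oplus X'=(A\rightarrowtail B\twoheadrightarrow C)$. Then $[B]=[A]+[C]$ in $\mathcal A(\mathcal C)$. Comparing lengths shows that this monad is exact.

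The length of $\operatorname{Hom}(C,-)$ is also additive on direct sums. So the last map in the exact sequence
$$0\to\operatorname{Hom}(C,A)\to\operatorname{Hom}(C,B)\to\operatorname{Hom}(C,C)$$
is onto, and the monad splits. Thus $X\oplus X'$ is zero in $\mathsf K$. Its summand $X$ is then zero in $\mathsf K$, and $\chi(X)=0$. This proves $P(\mathcal C)\cap-P(\mathcal C)=\{0\}$.

It follows that a sum of elements of $P(\mathcal C)$ vanishes only if every term does. So a matching of $Y$ and $Z$ uses only intervals in their finite supports. For small $\varepsilon$, this forces $\alpha=\beta=0$ and $\gamma(I,J)=0$ for $I\ne J$. Hence $d_B(Y,Z)=0$ implies $Y=Z$.

(b) Put
$$u_{p,0}=[R/p],\qquad u_{p,k}=[R/p^{k+1}]-2[R/p^k]+[R/p^{k-1}]\quad(k\ge1).$$
These elements arise from the basis $\{[R/p^n]\}$ by a unitriangular change, so they form a basis of $\mathcal A(\mathcal C)$. Since $\ell_{p,k}(R/p^n)=\max(n-k,0)$, the $\ell_{p,k}$ are the coordinates in this basis.

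Each $u_{p,k}$ lies in $P(\mathcal C)$. This is clear for $k=0$. For $k\ge1$, use the almost split sequence
$$R/p^k\xrightarrow{\,x\mapsto(px,\,x)\,}R/p^{k+1}\oplus R/p^{k-1}\xrightarrow{\,(y,z)\mapsto y-pz\,}R/p^k.$$

Conversely, the additive functor sending $M$ to the $p$-primary part of $p^kM$ preserves injections and surjections. It therefore sends monads to monads, so $\ell_{p,k}\ge0$ on $P(\mathcal C)$.

Thus $P(\mathcal C)=\bigoplus\mathbb N\,u_{p,k}$. A $P(\mathcal C)$-valued matching is then the same as a classical matching in each coordinate. ∎

**Example.** Fix an integer $L\ge1$. Write $M_{[b,d)}$ for the module that is constantly $M$ on $[b,d)$ and zero elsewhere. In finite abelian groups, put
$$W=\bigoplus_{k=1}^{2L}(\mathbb Z/4\oplus\mathbb Z/2)_{[-k,k)},\qquad F=(\mathbb Z/4)_{[0,2L)}\oplus W,\qquad G=(\mathbb Z/2)^2_{[0,2L)}\oplus W.$$
Then $F_{\mathcal B}=G_{\mathcal B}$, so [MP] gives the lower bound $0$ for $d_I(F,G)$.

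The Frosini–Puuska distance is at most $1$. To see this, we check that $\operatorname{im}F(s-1\le t+1)$ embeds in $\operatorname{im}G(s\le t)$, and likewise with $F,G$ exchanged. This is clear unless $[s-1,t+1]\subseteq[0,2L)$. In that case take $k=\lfloor t\rfloor+1$. The interval $[-k,k)$ contains $[s,t]$ but not $t+1$. It supplies a spare summand $\mathbb Z/4\oplus\mathbb Z/2$, which contains both $\mathbb Z/4$ and $(\mathbb Z/2)^2$.

In the coordinate $\ell_{2,1}$, the diagram of $G$ consists of the points $(-k,k)$. The diagram of $F$ has the extra point $(0,2L)$. This point is at distance at least $L$ from every $(-k,k)$ and from the diagonal. Zero maps on the first summands, together with the structure maps of $W$, give an $L$-interleaving. Hence
$$d_B(F_{\mathcal A},G_{\mathcal A})=d_I(F,G)=L.$$

## 6. Integer coefficients

Let $\mathsf{Ab}$ be the category of finitely generated abelian groups. Here Theorem 2 shows that the torsion in the bounded part of $F_{\mathcal A}$ satisfies no uniform stability estimate. Nevertheless, $F_{\mathcal A}$ is determined by a stable family of diagrams.

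**Theorem 7.**

(a) $P(\mathsf{Ab})=\{x:\operatorname{rank}x\ge0\}$. Let $Y,Z$ be $P(\mathsf{Ab})$-valued diagrams supported on finitely many bounded intervals, with $\operatorname{rank}\circ Y=\operatorname{rank}\circ Z$. Then, for every $\varepsilon>0$, they are the bounded parts of the type A diagrams of two $\varepsilon$-interleaved modules.

(b) For modules in $\mathsf{Ab}$, put
$$D(F,G)=\sup_{n\ge1}\ d_B\big((F/nF)_{\mathcal A},\,(G/nG)_{\mathcal A}\big),$$
where the distances are computed in finite abelian groups. Then $D$ is an extended pseudometric and $D\le d_I$. Moreover, $D(F,G)=0$ implies $F_{\mathcal A}=G_{\mathcal A}$.

*Proof.* (a) Tensoring with $\mathbb Q$ shows that rank is nonnegative on $P(\mathsf{Ab})$. Conversely, $P(\mathsf{Ab})$ contains $[\mathbb Z]$ and $[\mathbb Z/n]$. It also contains $-[\mathbb Z/n]$, by the monad $\mathbb Z\xrightarrow{n}\mathbb Z\to\mathbb Z/n$. This proves the first claim.

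Matchings can be added. So by Theorem 2 it suffices to match a rank zero mass $x$ at a bounded interval $I_0$ with the zero diagram. Choose distinct intervals $I_0,\dots,I_r$, with consecutive ones within $\varepsilon$ and with $I_r$ of length at most $2\varepsilon$. Put $\gamma(I_{j-1},I_j)=x$ and $\gamma(I_j,I_j)=-x$ for $1\le j\le r$, and put $\alpha(I_r)=x$. This is the required matching.

(b) Reduction modulo $n$ preserves interleavings, so the first two claims follow from Theorems 1 and 3. For the last claim, it suffices to recover $J=\operatorname{im}(f:M\to N)$, up to isomorphism, from the groups
$$J_n=\operatorname{im}(M/nM\to N/nN)\cong J/(J\cap nN).$$

Write $J=\mathbb Z^r\oplus T$ with $T$ finite. For all large primes $p$ we have $J\cap pN=pJ$ and $J_p\cong(\mathbb Z/p)^r$. This recovers $r$.

Let $c\ge1$ annihilate the torsion of both $N$ and $N/J$. Put $J'=J\cap cN$, which has finite index in $J$. Let $n=cn'$ with $c\mid n'$. If $ny\in J$, then $cy\in J$. Hence $J\cap nN=n'J'$.

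Since $n'T=0$, we have $n'J'=n'\Lambda$, where $\Lambda$ is the projection of $J'$ to $\mathbb Z^r$. Therefore
$$J_n\cong T\oplus\bigoplus_{i=1}^r\mathbb Z/(n'a_i),$$
where the $a_i\ge1$ are the elementary divisors of $\Lambda$. For each prime power $q$, it follows that $\mathbb Z/q$ has the same multiplicity as a summand of $J_{m!}$ and of $T$, for all large $m$. This recovers $T$. ∎

## 7. Non-additive categories

**Theorem 1(b) fails for general symmetric monoidal categories with images**, if masses are taken in the monoid generated by the values of type A diagrams.

Consider finite sets labelled by the poset $\{o<x,y<z\}$, where $x$ and $y$ are incomparable. Morphisms are injections that do not decrease labels, and the monoidal product is disjoint union. The image of a morphism is its source, and $\mathcal A\cong\mathbb Z^4$. The monoid in question is generated by
$$[o],\quad[x]-[o],\quad[y]-[o],\quad[z]-[x],\quad[z]-[y].$$
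Give $o,x,y,z$ the weights $1,2,2,3$. Every generator then has weight $1$, so no generator is a sum of two nonzero masses.

Let $F$ be empty before time $0$, and afterwards a single point whose label becomes $o,x,z$ at times $0,1,2$. Define $G$ in the same way, with $y$ in place of $x$. These modules are $1$-interleaved. The mass $F_{\mathcal A}(1,\infty)=[x]-[o]$ cannot be split, and it differs from each of the three generators occurring in $G_{\mathcal A}$. So there is no $\varepsilon$-matching for any $\varepsilon$.

For finite algebras there is nonetheless a stable bottleneck metric that loses nothing. Fix a finite signature of operations, for example that of groups, rings or self-maps. For a module $F$ of finite algebras, define $F_{\rm iso}$ by (1), with values in the *free* abelian group on isomorphism classes. This refines the type A diagram, since no monoidal relations are imposed.

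Let $\Phi$ be the following set of functions on finite algebras, extended linearly:
$$\nu_n(M)=|M|^n\quad(n\ge0),\qquad\lambda_X(M)=|M|^{|X|}-|\operatorname{Hom}(X,M)|\quad(X\text{ a finite algebra}).$$

**Theorem 8.** For each $\lambda\in\Phi$, the diagram $\lambda\circ F_{\rm iso}$ is $\mathbb N$-valued. The formula
$$d(F_{\rm iso},G_{\rm iso})=\sup_{\lambda\in\Phi}d_B(\lambda\circ F_{\rm iso},\ \lambda\circ G_{\rm iso})$$
defines an extended metric on these diagrams, and $d(F_{\rm iso},G_{\rm iso})\le d_I(F,G)$.

*Proof.* We show that each $\lambda\in\Phi$ equals $\dim T$ for a functor $T$ to finite-dimensional $\mathbb Q$-vector spaces that preserves injections and surjections. Such a functor preserves images; compare the pullback of rank functions in [BV]. So $\lambda\circ F_{\rm iso}$ is the classical diagram of $TF$, and Proposition 5 gives nonnegativity and stability.

For $\nu_n$, take $T(M)=\mathbb Q[M^n]$, the vector space with basis $M^n$.

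For $\lambda_X$, consider a map of sets $\xi\in M^X$. Form the tuples
$$w(\xi)=\big(\xi(\omega(a))\big)_{\omega,a},\qquad w'(\xi)=\big(\omega(\xi(a))\big)_{\omega,a},$$
indexed by the operations $\omega$ and their argument tuples $a$ from $X$. Both lie in $M^r$ for a fixed $r$, and both are natural in $M$. They agree exactly when $\xi$ is a homomorphism.

Let $T(M)$ be the image of the natural linear map
$$\mathbb Q[M^X]\to\mathbb Q[M^X\times M^r],\qquad\xi\mapsto(\xi,w(\xi))-(\xi,w'(\xi)).$$
The nonzero images of basis vectors have disjoint supports, so $\dim T(M)=\lambda_X(M)$. The functor $T$ preserves surjections because it is a quotient of the source functor. It preserves injections because it is a subfunctor of the target functor.

Symmetry and the triangle inequality for $d$ are inherited from the classical bottleneck distance. To show that $d$ separates diagrams, we use Lovász's counting argument [L].

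Suppose every $\lambda\in\Phi$ vanishes on a finite sum $\sum c_M[M]$. Then $\sum c_M|\operatorname{Hom}(X,M)|=0$ for all $X$. Write $\operatorname{Inj}$ for the set of injective homomorphisms. Summing over the congruences $\theta$ of $X$ gives
$$|\operatorname{Hom}(X,M)|=\sum_\theta|\operatorname{Inj}(X/\theta,M)|.$$
By induction on $|X|$, it follows that $\sum c_M|\operatorname{Inj}(X,M)|=0$ for all $X$. If some coefficient were nonzero, take $X$ of largest size with $c_X\ne0$. Then $c_X|\operatorname{Aut}X|=0$, a contradiction. ∎
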